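\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\mE}{\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\bar{\alpha}}

\begin{document}

\title{Resource Allocation for Parallel and Fading Relay Channels:
A Planar Proof of the Max-Min Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power allocation is considered for the Gaussian parallel relay channel
with degraded subchannels, in which the source and the relay use
independent inputs and have their own power budgets. Liang, Veeravalli
and Poor showed that the max-min allocation is two-level, orthogonal
division, or iterative water-filling. A short, self-contained proof of
this theorem is given. Each subchannel is represented by the point in
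the plane whose coordinates are its two marginal rates. At an optimum,
the subchannels used by the source lie on one supporting line of the
polygon spanned by these points, and the three allocations correspond to
a horizontal, a vertical and a slanted line. Neither a minimax theorem
nor a multiplier theorem is needed. Two supplements are then obtained.
Iterative water-filling with weight $\alpha$ is shown to multiply its
optimality gap by at most $\alpha$ in every round, whatever the channel,
and the results are extended to fading full-duplex relay channels.
\end{abstract}

\section{Introduction}

Since the work of van der Meulen \cite{Meul71} and of Cover and El Gamal
\cite{Cover79}, many rates for the relay channel have been expressed as
the smaller of two terms. One term measures what the source can send
out, and the other what the destination can collect. Dividing power
among frequency bands or fading states is therefore a \emph{max-min}
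problem. It has been treated under a total power constraint
\cite{Host05}, under separate constraints at the two transmitters
\cite{LVP07,Davoodi12}, and with several sources
\cite{Sankar07,Sankar09}.

In this paper, we give a simpler proof of the max-min solution of Liang,
Veeravalli and Poor \cite[Th.~4]{LVP07}. This is the central allocation
result of their paper, and the model for its results on fading channels.
The original proof maximizes a weighted sum of the two terms for every
weight $\alpha$, and then minimizes over $\alpha$ by a principle from
minimax hypothesis testing \cite[Sec.~II.C]{Poor94}. It goes on to
derive Karush--Kuhn--Tucker (KKT) conditions separately in three cases.
The multiaccess versions in \cite{Sankar07,Sankar09} also proceed case
by case. The closest alternative that we know is due to Gholami Davoodi,
Emadi and Aref \cite{Davoodi12}, who study correlated inputs. They avoid
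the minimization over $\alpha$, but rely on Slater's condition and on a
separate constrained program in each case.

We first show that it is enough to look at one optimal allocation. Its
marginal rates span a polygon in the plane, and one supporting line of
this polygon supplies the weight, the water level and the case. The
converse is the inequality $\ln u\le u-1$. The tools are classical. The
separation step is the planar form of the argument behind the theorems
of Gordan and Fritz John \cite{Mang69}, and convergence of the iteration
follows from the usual limit point argument for two blocks
\cite{Grippo00,Yu04}. The simplification lies in applying separation
directly to the subchannels, which treats the three cases at once.

We then prove a convergence rate for iterative water-filling. General
linear rates for alternating optimization \cite{Beck13,Both19} involve
constants of smoothness and strong convexity. Our rate is $\alpha$
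itself, and we are not aware of an earlier statement of it. It also
allows us to pass to fading channels.

Section~\ref{sec:model} describes the problem and states the theorem,
and Section~\ref{sec:proof} contains the entire proof. The two
supplements, on which that proof does not depend, are presented in
Sections~\ref{sec:rate} and~\ref{sec:fading}.
Section~\ref{sec:conclusion} concludes the paper.

\section{Gaussian Parallel Relay Channels with Degraded Subchannels}
\label{sec:model}

In this section, we define the optimization problem and the three
allocations that solve it.

In subchannel $k=1,\ldots,K$, the destination and the relay receive
\[
Y_k=X_k+\sqrt{\rho_k}\,X_{Rk}+Z_k, \qquad Y_{Rk}=X_k+Z_{Rk},
\]
where $\rho_k>0$. The Gaussian noises have positive variances
$\sigma_k^2$ and $\sigma_{Rk}^2$, and the larger noise is the smaller
one plus an independent term. Let
$N_k=\min\{\sigma_k^2,\sigma_{Rk}^2\}$. The source and relay powers
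$(p,q)$ range over
\[
\cG=\Big\{(p,q)\ge 0:\ \sum_k p_k\le P,\ \sum_k q_k\le P_R\Big\}.
\]
We take $P,P_R>0$. (If $P=0$, the value below is zero. If $P_R=0$, then
$R_1\le R_2$ everywhere and the problem is ordinary water-filling.) The
problem is
\begin{equation}\label{eq:problem}
\boxed{
\begin{aligned}
&\max_{(p,q)\in\cG}\ \min\{R_1(p,q),\,R_2(p,q)\},\quad\text{where}\\
&R_1=\sum_k\ln\frac{s_k}{\sigma_k^2},\qquad
 s_k=\sigma_k^2+p_k+\rho_kq_k,\\
&R_2=\sum_k\ln\frac{t_k}{N_k},\qquad t_k=N_k+p_k .
\end{aligned}}
\end{equation}
Its value, divided by $2\ln2$, is the asynchronized capacity in bits
\cite[Cor.~1]{LVP07}. That coding theorem only interprets
\eqref{eq:problem}, and we neither use nor reprove it.

Fix $\alpha\in[0,1]$, and write $\ba=1-\alpha$ and $x^+=\max\{x,0\}$.
Given $q$, the \emph{source step} takes $p_k$ to be the positive root
$x$ of
\begin{equation}\label{eq:sstep}
\frac{\alpha}{\sigma_k^2+x+\rho_kq_k}+\frac{\ba}{N_k+x}=\lambda,
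\end{equation}
or zero if there is none. Given $p$, the \emph{relay step} takes
\begin{equation}\label{eq:rstep}
q_k=\Big(\frac1\mu-\frac{\sigma_k^2+p_k}{\rho_k}\Big)^+ .
\end{equation}
The constants $\lambda,\mu>0$ are chosen to exhaust the budgets. Each
step is well defined, because each power decreases continuously from
$\infty$ to $0$ as the constant increases. The three allocations of
\cite{LVP07}, with the constants rescaled, are the following.

\emph{Two-level water-filling} has $p_k=(1/\lambda-N_k)^+$ with
$\sum_kp_k=P$, followed by the relay step.

\emph{Orthogonal division water-filling} is any allocation that exhausts
both budgets and satisfies, for some $\lambda,\mu>0$,
\begin{equation}\label{eq:orth}
\begin{gathered}
p_k+\rho_kq_k=\big(\max\{1/\lambda,\rho_k/\mu\}-\sigma_k^2\big)^+,\\
p_k=0\ \text{ if }\ \frac1\lambda<\frac{\rho_k}\mu,\qquad
q_k=0\ \text{ if }\ \frac1\lambda>\frac{\rho_k}\mu .
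\end{gathered}
\end{equation}

\emph{Iterative water-filling} starts from any feasible $q^0$. For
$n\ge1$, it obtains $p^n$ from $q^{n-1}$ by the source step, and $q^n$
from $p^n$ by the relay step.

\begin{theorem}[{\cite[Th.~4]{LVP07}}]\label{th:main}
Problem \eqref{eq:problem} is solved as follows.

\textbf{Case 1:} There is a unique relay budget $P_{R,u}(P)\ge0$ at
which two-level water-filling gives $R_1=R_2$. This allocation gives
$R_1\ge R_2$ if and only if $P_R\ge P_{R,u}(P)$, and it is then optimal.

\textbf{Case 2:} Orthogonal division allocations exist, and any one that
gives $R_1\le R_2$ is optimal.

\textbf{Case 3:} For every $\alpha\in(0,1)$, iterative water-filling
converges to a limit that does not depend on $q^0$. If neither Case~1
nor Case~2 applies, then for some $\alpha^*\in(0,1)$ the limit gives
$R_1=R_2$. Every such limit is the unique optimal allocation.
\end{theorem}

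\section{Optimal Resource Allocation: Proof of Theorem~\ref{th:main}}
\label{sec:proof}

In this section, we write the three allocations in a common form, locate
an optimum by a supporting line, and read off the theorem.

\subsection{A Common Form for the Three Allocations}

Since the left side of \eqref{eq:sstep} decreases in $x$, the vector $p$
is the source step for $q$ exactly when $\sum_kp_k=P$ and, for some
$\lambda$ and all $k$,
\begin{equation}\label{eq:S}
\frac{\alpha}{s_k}+\frac{\ba}{t_k}\le\lambda,
\quad\text{with equality if } p_k>0 .
\end{equation}
Likewise, $q$ is the relay step for $p$ exactly when $\sum_kq_k=P_R$
and, for some $\mu$ and all $k$,
\begin{equation}\label{eq:R}
\frac{\rho_k}{s_k}\le\mu,\quad\text{with equality if } q_k>0 .
\end{equation}
We call $(p,q)$ an \emph{$\alpha$-pair} if both statements hold. The
$0$-pair is two-level water-filling. For $\alpha=1$, the conditions say
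that $s_k$ is at least $1/\lambda$ and at least $\rho_k/\mu$, that it
equals the former if $p_k>0$, and that it equals the latter if $q_k>0$.
This is \eqref{eq:orth}, so the $1$-pairs are the orthogonal division
allocations. Let $F_\alpha=\alpha R_1+\ba R_2$.

\begin{lemma}\label{lem:tangent}
Every $\alpha$-pair maximizes $F_\alpha$ over $\cG$, and is the only
maximizer if $0<\alpha<1$. If $\alpha>0$, each step gives the only
maximizer of $F_\alpha$ when the other node's powers are held fixed.
\end{lemma}

\begin{IEEEproof}
For $(p,q),(p',q')\in\cG$, apply $\ln u\le u-1$ to the ratios $s'_k/s_k$
and $t'_k/t_k$. This gives
\begin{multline}\label{eq:tangent}
F_\alpha(p',q')-F_\alpha(p,q)\\
\le\sum_k\Big(\frac{\alpha}{s_k}+\frac{\ba}{t_k}\Big)(p'_k-p_k)
+\alpha\sum_k\frac{\rho_k}{s_k}(q'_k-q_k).
\end{multline}
If $p$ is the source step for $q$, the first sum is at most
$\lambda(\sum_kp'_k-P)\le0$. If $q$ is the relay step for $p$, the
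second sum is at most $\mu(\sum_kq'_k-P_R)\le0$. The sum belonging to a
node held fixed is zero. This proves the claims of maximality. Equality
in \eqref{eq:tangent} forces $s'=s$ if $\alpha>0$, and $t'=t$ if
$\alpha<1$, which proves the claims of uniqueness.
\end{IEEEproof}

\subsection{The Polygon of Marginal Rates}

\begin{lemma}\label{lem:polygon}
For some $\alpha\in[0,1]$, there is an $\alpha$-pair at which
\begin{equation}\label{eq:E}
\min\{R_1,R_2\}=F_\alpha .
\end{equation}
\end{lemma}

\begin{IEEEproof}
By compactness, \eqref{eq:problem} has an optimal point $(p,q)$. Raise
$p$ until its budget is exhausted, and then replace $q$ by the relay
step. Neither rate decreases, by Lemma~\ref{lem:tangent} with
$\alpha=1$, so the point is still optimal. Define
\[
z_k=\Big(\frac1{s_k},\frac1{t_k}\Big),\qquad
\bar z=\frac1P\sum_kp_kz_k ,
\]
and let $H$ be the convex hull of the points $z_k$ (see
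Fig.~\ref{fig:polygon}). Every $z'\in H$ equals $\frac1P\sum_kp'_kz_k$
for some feasible $p'$. As $p$ moves toward $p'$, the derivative of
$(R_1,R_2)$ is $P(z'-\bar z)$. By optimality, this derivative cannot be
positive in every coordinate that attains $\min\{R_1,R_2\}$.

Hence, if $R_1>R_2$, then $\bar z$ is a highest point of $H$, and we
take $\alpha=0$. If $R_1<R_2$, then $\bar z$ is a rightmost point, and
we take $\alpha=1$. If $R_1=R_2$, then $H$ misses the open quadrant
$\bar z+(0,\infty)^2$. A line separating these two convex sets passes
through $\bar z$ and has a nonnegative normal, which we scale to
$(\alpha,\ba)$.

In each case \eqref{eq:E} holds, and $\bar z$ maximizes
$(\alpha,\ba)\cdot z$ over $H$. Call the maximum $\lambda$. Since
$\bar z$ is an average of the $z_k$, every $z_k$ with $p_k>0$ also
attains $\lambda$. This is \eqref{eq:S}.
\end{IEEEproof}

\begin{figure}[t]
\centering
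\begin{tikzpicture}[scale=1.05]
\draw[->] (0,0.9)--(4.1,0.9) node[right] {$1/s$};
\draw[->] (0,0.9)--(0,4.1) node[above] {$1/t$};
\fill[gray!20] (1.7,2.8) rectangle (3.9,3.9);
\node at (2.8,3.4) {\footnotesize both rates rise};
\draw (0.4,2.6)--(1.2,3.2)--(2.2,2.4)--(1.5,1.7)--(0.5,1.3)--cycle;
\draw[dashed] (0.6,3.68)--(3.3,1.52);
\foreach \x/\y in {0.4/2.6,1.5/1.7,0.5/1.3,0.85/1.9}
  \draw[fill=white] (\x,\y) circle (1.7pt);
\fill (1.2,3.2) circle (1.7pt);
\fill (2.2,2.4) circle (1.7pt);
\node at (1.7,2.8) {$\times$};
\node at (1.52,2.6) {$\bar z$};
\node at (1.05,2.3) {$H$};
\end{tikzpicture}
\caption{Marginal rates at an optimum in Case 3. Filled points are the
subchannels used by the source. The dashed line is horizontal in Case 1
and vertical in Case 2.}
\label{fig:polygon}
\end{figure}

\subsection{The Three Cases}

Any $\alpha$-pair that satisfies \eqref{eq:E} is optimal. Indeed,
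$\min\{R_1,R_2\}\le F_\alpha$ on $\cG$, and the pair maximizes the right
side and gives equality. If $0<\alpha<1$, it is the only optimum,
because it is the only maximizer of $F_\alpha$. Condition \eqref{eq:E}
reads $R_1\ge R_2$ for $\alpha=0$, $R_1\le R_2$ for $\alpha=1$, and
$R_1=R_2$ otherwise. By Lemma~\ref{lem:polygon}, one of these occurs.
One assertion remains to be checked in each case.

\textbf{Case 1:} In two-level water-filling, $p$ and $R_2$ do not depend
on $P_R$. At $P_R=0$ we have $R_1\le R_2$, since $N_k\le\sigma_k^2$. By
\eqref{eq:rstep}, $R_1$ increases continuously, strictly and without
bound as $P_R$ grows. This gives the threshold.

\textbf{Case 2:} A maximizer of $F_1$ over $\cG$ is a maximizer for each
node separately. By Lemma~\ref{lem:tangent} it is a $1$-pair, so
orthogonal division allocations exist.

\textbf{Case 3:} Let $0<\alpha<1$. We show that the iterates converge to
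the $\alpha$-pair. No step decreases $F_\alpha$, so the values increase
to a limit $L$. For all $(p',q')\in\cG$ and $n\ge1$,
\begin{align*}
F_\alpha(p',q^n)&\le F_\alpha(p^{n+1},q^n)\le L,\\
F_\alpha(p^n,q')&\le F_\alpha(p^n,q^n)\le L.
\end{align*}
A limit point of $(p^n,q^n)$ thus has value $L$, and neither node alone
can improve it. By Lemma~\ref{lem:tangent}, it is an $\alpha$-pair, and
there is only one. Since $\cG$ is compact, the whole sequence converges
to it. This completes the proof of Theorem~\ref{th:main}.
\hfill$\blacksquare$

\begin{remark}
The minimax principle \cite[Prop.~1]{LVP07} is stated there without
proof for arbitrary continuous functions, and in that generality it
needs further hypotheses. For $R_1=x^2$ and $R_2=(1-x)^2$ on $[0,1]$,
weighted sums are maximized only at the endpoints, whereas the max-min
point is $1/2$. The proof above does not use this principle.
\end{remark}

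\begin{remark}
Ties $1/\lambda=\rho_k/\mu$ in \eqref{eq:orth} cannot be ignored. If all
the $\rho_k$ are equal, every subchannel is tied. The rate $R_2$ may
then depend on how the subchannels are shared, and Case~2 applies as
soon as one way of sharing gives $R_1\le R_2$.
\end{remark}

\section{Convergence Rate of Iterative Water-Filling}\label{sec:rate}

In this section, we make Case~3 quantitative. Let
$V(\alpha)=\sup_{\cG}F_\alpha$.

\begin{theorem}\label{th:rate}
For $0<\alpha<1$ and $n\ge1$,
\[
V(\alpha)-F_\alpha(p^{n+1},q^{n+1})
\le\alpha\big(V(\alpha)-F_\alpha(p^n,q^n)\big).
\]
\end{theorem}

The proof is given in Appendix~\ref{app:rate}. It shows that, after a
relay step, the concavity inequality for $F_\alpha$ with weights
$(\alpha,\ba)$ holds even if the relay does not move.

\section{Fading Full-Duplex Relay Channels}\label{sec:fading}

In this section, the subchannel index is replaced by a fading state. Let
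$g_1$, $g_2$ and $g_3$ be the random gain-to-noise ratios of the
source-to-destination, relay-to-destination and source-to-relay links.
We assume that they are almost surely positive and have finite means.
The powers are functions of the state, with $\mE p\le P$ and
$\mE q\le P_R$. The achievable rate of \cite{Host05}, which is optimized
in \cite[Sec.~IV]{LVP07}, is the max-min of
\begin{align*}
R_1&=\mE\ln(1+g_1p+g_2q),\\
R_2&=\mE\ln(1+\max\{g_1,g_3\}\,p)
\end{align*}
nats. This is \eqref{eq:problem} with expectations in place of sums and
\[
\sigma^2=1/g_1,\qquad N=1/\max\{g_1,g_3\},\qquad \rho=g_2/g_1 .
\]

\begin{theorem}\label{th:fading}
Theorems~\ref{th:main} and~\ref{th:rate} hold for the fading channel.
Allocations that agree almost surely are identified, and the iterates
converge in $L^1$.
\end{theorem}

The proof is given in Appendix~\ref{app:fading}.

\begin{remark}
In Case~2 the optimal value is $\max_{\cG}R_1$. The cut-set bound of
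\cite{Host05} is also a max-min with $R_1$ as one of its terms, so the
two bounds meet. This recovers the capacity result \cite[Th.~5]{LVP07}.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the max-min allocation of \cite{LVP07} from one
supporting line in the plane and one tangent inequality. The three forms
of water-filling are a single pair of conditions, \eqref{eq:S} and
\eqref{eq:R}, and they differ only in the direction of the line. We have
also shown that the iteration converges at a rate that does not depend
on the number of subchannels, the gains or the budgets. The synchronized
and half-duplex problems of \cite{LVP07} have not been considered here.

\appendices

\section{Proof of Theorem~\ref{th:rate}}\label{app:rate}

Let $(p,q)=(p^n,q^n)$, which satisfies \eqref{eq:R}. We claim that for
every $(p',q')\in\cG$,
\begin{equation}\label{eq:frozen}
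F_\alpha(\alpha p+\ba p',q)\ge
\alpha F_\alpha(p,q)+\ba F_\alpha(p',q').
\end{equation}
By Lemma~\ref{lem:tangent}, $F_\alpha(p^{n+1},q^{n+1})$ is at least the
left side. Taking the supremum over $(p',q')$ then proves the theorem.
The comparison with such an intermediate point is also used in
\cite{Both19}.

Fix a subchannel, drop its index, and put $d=p'-p>-t$. Since
$N\le\sigma^2$, we have $t\le s$ and $t+d\le s'$. We show that
\begin{multline}\label{eq:point}
\alpha\ln\Big(1+\frac{\ba d}{s}\Big)+\ba\ln\Big(1+\frac{\ba d}{t}\Big)\\
\ge\ba\Big[\alpha\ln\frac{s'}{s}+\ba\ln\Big(1+\frac dt\Big)
-\alpha\frac{s'-s-d}{s}\Big].
\end{multline}
Summing \eqref{eq:point} over the subchannels gives \eqref{eq:frozen},
because $s'-s-d=\rho(q'-q)$ and $\sum_k\rho_k(q'_k-q_k)/s_k\le0$ by
\eqref{eq:R}.

For fixed $d$, the right side of \eqref{eq:point} is largest over
$s'\ge t+d$ at $s'=m:=\max\{s,t+d\}$. With this choice, let $D(d)$ be
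the left side minus the right side. Then $D(0)=0$, and on $(-t,\infty)$,
\[
\frac{D'(d)}{\ba}=\frac{\alpha}{s+\ba d}+\frac{\ba}{t+\ba d}
-\frac\alpha m-\frac{\ba}{t+d}.
\]
If $t+d\le s$, this equals
\[
\alpha\ba\,d\,\Big[\frac1{(t+d)(t+\ba d)}-\frac1{s(s+\ba d)}\Big],
\]
and the bracket is nonnegative. If $t+d>s$, then $d>0$, and convexity of
$1/x$ gives
\[
\frac{D'(d)}{\ba}\ge\frac1{\alpha s+\ba(t+d)}-\frac1{t+d}\ge0 .
\]
Thus $dD'(d)\ge0$ throughout. Hence $D\ge0$, which proves
\eqref{eq:point}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:fading}}\label{app:fading}

Let $g=g_1+g_2+g_3$. The integrands of $R_1$ and $R_2$ lie between $0$
and $\ln(1+g)+\ln(1+p+q)\le\sqrt g+\sqrt{p+q}$. They are therefore
bounded in $L^2$, and uniformly integrable, over $\cG$.

The source and relay steps give powers bounded by $1/\lambda$ and
$1/\mu$. By dominated and monotone convergence, the budgets can be met
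and the threshold argument of Case~1 is unchanged.
Lemma~\ref{lem:tangent} and Theorem~\ref{th:rate} rest on pointwise
inequalities. Their linear terms are integrable by \eqref{eq:S} and
\eqref{eq:R}, so these results are also unchanged. Finiteness of $K$ was
used in three other places.

\emph{1) Existence of maximizers:} Koml\'os's theorem \cite{Komlos67}
states that a sequence bounded in $L^1$ has a subsequence such that it,
and each of its own subsequences, has Ces\`aro means converging almost
surely to one integrable limit. Apply it to both components of a
maximizing sequence for $F_\alpha$ or for $\min\{R_1,R_2\}$. The means
are still maximizing, by concavity. Their limit is in $\cG$ by Fatou's
lemma, and it attains the supremum by uniform integrability.

\emph{2) The polygon:} Put $z=(1/s,1/t)$, whose coordinates are at most
$g$ for every allocation. In Lemma~\ref{lem:polygon}, replace
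$P(H-\bar z)$ by the convex set
\[
\{\mE[\delta z]:\ \delta\text{ bounded},\ \mE\delta=0,\ p+\delta\ge0\}.
\]
This set contains $0$. By dominated convergence, $\mE[\delta z]$ is the
derivative of $(R_1,R_2)$ as $p$ moves toward $p+\delta$. The same three
alternatives give an $\alpha$ for which \eqref{eq:E} holds and
$\mE[\delta w]\le0$ for all such $\delta$, where $w=\alpha/s+\ba/t$.

Suppose that $\{w<c,\ p>\eta\}$ and $\{w>c\}$ both had positive
probability for some $c$ and $\eta>0$. Moving a little power from the
first event to the second would give $\mE[\delta w]>0$. Hence $w$ equals
its essential supremum almost surely on $\{p>0\}$, which is
\eqref{eq:S}.

\emph{3) Convergence of the iterates:} Let $0<\alpha<1$, and let $(p,q)$
maximize $F_\alpha$. It is an $\alpha$-pair by Lemma~\ref{lem:tangent}.
Keeping the remainder $\phi(u)=u-1-\ln u$ in \eqref{eq:tangent} gives
\[
\alpha\,\mE\phi(s^n/s)+\ba\,\mE\phi(t^n/t)
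\le V(\alpha)-F_\alpha(p^n,q^n).
\]
The right side tends to zero by Theorem~\ref{th:rate}. Hence
$(s^n,t^n)\to(s,t)$ in probability, and so $(p^n,q^n)\to(p,q)$ in
probability. Since $\mE p^n=\mE p$, dominated convergence gives
$\mE|p^n-p|=2\mE(p-p^n)^+\to0$, and likewise for $q^n$.
\hfill$\blacksquare$

\end{document}
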